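\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{\bf(\roman{enumi})}
\newcommand{\ep}{\epsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eb}{\mathbf e}
\newcommand{\vb}{\mathbf v}
\newcommand{\ind}{\mathbf 1}
\newcommand{\D}{\mathcal D}
\newcommand{\E}{\mathcal E}
\newcommand{\G}{\mathcal G}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}
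\DeclareMathOperator{\im}{Im}

\title[Stable nanopterons in dimer FPUT lattices]{Stable nanopterons in dimer Fermi-Pasta-Ulam-Tsingou lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\keywords{FPUT, dimer, nanopteron, generalized solitary wave, asymptotic stability, radiation damping}

\begin{abstract}
We study the stability of near-sonic nanopterons in spring dimer and mass dimer Fermi-Pasta-Ulam-Tsingou (FPUT) lattices. These traveling waves consist of a KdV-like core and a periodic ripple that does not decay. We construct nanopterons whose ripple is comparable to the smallest possible one and determine their stability in exponentially weighted spaces. Up to small errors at the endpoints, such a wave is linearly asymptotically stable when the phase of its ripple lies in a window set by the growth of the radiated amplitude with speed, and it is unstable otherwise. It follows that a dimer has stable nanopterons arbitrarily near the speed of sound, unless it has true solitary waves at all near-sonic speeds, which is nongeneric. If the springs obey Hooke's law on a sufficiently small range of strains, we obtain nanopterons that are nonlinearly asymptotically stable for all time. Every small finite-energy perturbation of such a wave stays small and scatters, and it changes neither the speed nor the phase of the wave.
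\end{abstract}

\maketitle

\section{Introduction}

\subsection{The lattice equations}
An FPUT lattice is an infinite chain of particles joined by nonlinear springs. Let the $j$th particle have mass $m_j$ and velocity $p_j$. Let the spring on its right have elongation $r_j$ and exert the force $F_j(r_j)$. Then
\begin{equation}\label{lattice}
\dot r_j=p_{j+1}-p_j,\qquad m_j\dot p_j=F_j(r_j)-F_{j-1}(r_{j-1}),\qquad j\in\Z .
\end{equation}
In a \emph{spring dimer} the masses are equal and the forces alternate. In a \emph{mass dimer} the forces are equal and the masses alternate.

When nothing alternates, the small solitary waves of \eqref{lattice} are asymptotically stable, by work of Friesecke and Pego \cite{FP} and Mizumachi \cite{Mi}. Long waves in a dimer still follow the KdV equation for a long time \cite{GMWZ}, but they resonate with an optical wave. The exact traveling waves found by Faver and Wright \cite{FW} for mass dimers, and by Faver \cite{F17} for spring dimers, are accordingly \emph{nanopterons} \cite{Bo}: a localized core plus a tiny periodic ripple. Further constructions are due to Hoffman and Wright \cite{HW}, Deng and Sun \cite{DS}, and Faver and Hupkes \cite{FH2}, the last with exponentially small, nonzero ripples.

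These are all existence theorems. The stability of dimer nanopterons is posed as an open problem in \cite{FH1}. Simulations show that a core launched without its ripple slowly radiates its energy away \cite{GSWW}, and Wright \cite{W} proved such behavior in a model problem. For the capillary Whitham equation, Johnson and Wright \cite{JW} noted that a nanopteron inherits any spectral instability of its ripple. We know of no earlier proof that a lattice nanopteron is stable in any sense.

\subsection{Nondimensionalization}
Write $F_j(r)=\kappa_jr+N_j(r)$, with $N_j\in C^\infty(\R)$ and $N_j(0)=N_j'(0)=0$. Indices of material data are taken modulo 2. After rescaling, there is $\kappa>1$ such that
\begin{align*}
&m_1=m_2=1,\quad \kappa_1=\kappa,\quad\kappa_2=1&&\text{(spring dimer)},\\
&m_1=1,\quad m_2=1/\kappa,\quad \kappa_1=\kappa_2=1,\quad N_1=N_2&&\text{(mass dimer)}.
\end{align*}
We assume that there are $M>0$, $\rho\ge0$ and $\beta_1,\beta_2\in\R$ (equal, for the mass dimer) with
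\begin{equation}\label{hyp}
|N_j''(r)|\le M,\quad |N_j'(r)-2\beta_jr|\le M(r^2+\rho)\quad(|r|\le1),\qquad \frac{\beta_1}{\kappa_1^3}+\frac{\beta_2}{\kappa_2^3}\ne0 .
\end{equation}
We call the dimer \emph{classical} if $\rho=0$. This case contains the lattices of \cite{FW,F17}.

The parameter $\rho$ admits springs with a linear elastic range, a feature also of the model in \cite{TV}. Fix $\zeta\in C_c^\infty(-2,2)$ with $\zeta=1$ on $[-1,1]$. The \emph{Hookean modification} of a classical dimer has the nonlinearities
\begin{equation}\label{hooke}
N_j^\rho(r)=\big(1-\zeta(r/\rho)\big)N_j(r).
\end{equation}
Its springs are linear for $|r|\le\rho$ and unchanged for $|r|\ge2\rho$. It satisfies \eqref{hyp} with $M$ independent of $\rho$.

We write the wave speed as
\[
c=c_\kappa(1+\nu\ep^2),\qquad c_\kappa=\sqrt{\frac{2\kappa}{1+\kappa}},\qquad \nu=\frac{1-\kappa+\kappa^2}{6(1+\kappa)^2},
\]
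where $c_\kappa$ is the speed of sound. Throughout, $0<\ep<\ep_\star$ and $\ep^3\ge\rho$. We also fix $\tau_0\ge1$. The threshold $\ep_\star$, the constants in $\lesssim$ and $O(\cdot)$, and the rates in $o(1)$ as $\ep\to0$ depend only on $\kappa,\beta_1,\beta_2,M,\tau_0$. The same holds for $\delta>0$, which may change from line to line. Constants with an asterisk may depend on the wave.

\subsection{Main results}
Let $Y=(Y^r,Y^p)$ be a perturbation of a wave with speed $c$. Besides the energy norm $\norm Y_{\ell^2}$ we use
\[
\norm{Y}_{\alpha,t}=\norm{(e^{\alpha(j-ct)}Y_j)_{j\in\Z}}_{\ell^2},\qquad \alpha=q\ep,
\]
where $q>0$ is a small constant fixed in Proposition \ref{resolvent}. The wave is \emph{linearly stable} if there are $C_*,b_*>0$ such that all solutions of the linearized equations satisfy
\[
\norm{Y(t)}_{\alpha,t}\le C_*e^{-b_*(t-s)}\norm{Y(s)}_{\alpha,s},\qquad t\ge s.
\]
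It is \emph{linearly unstable} if some solution grows exponentially in this norm. The following statement is informal. Its precise form is given in Theorems \ref{existence} and \ref{criterion}--\ref{stable exist}.

\begin{theorem}\label{main}
Let $\Omega$ be the wavenumber of the resonant optical wave, and let $\gamma(\ep)$ be the amplitude with which the core radiates it. If $\gamma(\ep)=0$, there is a true solitary wave of speed $c$. If $\gamma(\ep)\ne0$, then for each $|\tau|\le\tau_0$ there is a nanopteron whose ripple has amplitude about $\frac12|\gamma|\sqrt{1+\tau^2}$ and phase about $\arctan\tau$. Put
\begin{equation}\label{Theta}
\Theta=\frac{\ep^2\gamma'(\ep)}{\Omega\,\gamma(\ep)} .
\end{equation}
\begin{itemize}
\item Up to small errors at the endpoints, the nanopteron is linearly stable if $0<\tau<\Theta$. It is linearly and nonlinearly unstable if $\tau<0$ or $\tau>\Theta$.
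\item A classical dimer has linearly stable nanopterons on an open set of speeds accumulating at $c_\kappa$, unless it has true solitary waves at all speeds just above $c_\kappa$. The exceptional forces form a meager set.
\item Small perturbations of a linearly stable nanopteron decay exponentially in the weighted norm under the full equations, for as long as their strains stay below $\delta\ep^3$.
\item For a nonexceptional classical dimer and every small $\rho>0$, the Hookean modification has nanopterons with nonzero ripple that are nonlinearly stable for all time. Every small $\ell^2$ perturbation stays small in $\ell^2$ and tends to zero in $\ell^\infty$.
\end{itemize}
\end{theorem}

The mechanism is phase locking. The core outruns all linear waves, so the ripple ahead of it acts as an external drive. This drive supplies energy at a rate that depends on the position of the core, and radiation removes energy at a rate that depends on its speed. The core therefore moves like a damped pendulum. The sign of $\tau$ decides whether it sits at a center or a saddle. Optical radiation damps its oscillation if $|\gamma|$ grows with speed. The long acoustic waves emitted by the oscillation amplify it, and they win when $\tau>\Theta$. Since the ripple fixes both speed and phase, no modulation parameters appear.

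Our tools come from several sources. The gluing of a core to a ripple goes back to Beale \cite{Be} and Amick and Toland \cite{AT}; see \cite{F26} for the role of the phase shift. Exponential weights are due to Pego and Weinstein \cite{PW}. We pass from Floquet multipliers to the KdV eigenvalue problem as in \cite{FP} and Pego and Sun \cite{PS}. Splitting a free wave off a finite-energy perturbation adapts an idea of \cite{Mi}. Radiation damping was studied formally for fifth-order KdV equations in \cite{BGK,TYP}, and the effect of the acoustic shelf in \cite{PG}.

The new step is Proposition \ref{coefficients}. Stability is decided by quantities of order $\gamma^2$, which for a classical dimer is small beyond all orders. We compute them with small \emph{relative} error, using a stationary formula and a trial function built from the exact wave. This needs neither analytic forces nor an asymptotic formula for $\gamma$.

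We mention three limits of the theorem. For classical springs the nonlinear statement is conditional, because we do not control the self-interaction of the ripple far behind the core. We do not prove that a specified lattice, such as the purely quadratic one, is nonexceptional, although nonzero ripples are conjectured in \cite{FW}. Finally, the waves of \cite{FW,F17} have no phase shift between their two tails. For $\gamma\ne0$ this corresponds to $|\tau|\gtrsim1/\ep$, which is outside our range.

\section{The Traveling Wave Equations}

\subsection{The traveling wave ansatz}
A traveling wave has elongations $r_1(j-ct)$ at odd sites and $r_2(j-ct)$ at even sites. Its profile $r=(r_1,r_2)$ solves
\begin{equation}\label{tw}
c^2r''+LF(r)=0,\qquad F(r)=Kr+N(r),\qquad K=\diag(\kappa_1,\kappa_2),
\end{equation}
where $N$ acts componentwise and
\[
(Lf)_j(x)=\frac{f_j(x)-f_{j+1}(x+1)}{m_{j+1}}+\frac{f_j(x)-f_{j-1}(x-1)}{m_j}.
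\]
A solution of \eqref{tw} determines the velocities in \eqref{lattice} up to a common constant.

Let $P$ be the identity for the spring dimer and the exchange of components for the mass dimer. The reflection $(\RR f)(x)=Pf(-x)$ commutes with $L$, $K$ and $N$. We call $f$ \emph{symmetric} if $\RR f=f$ and \emph{antisymmetric} if $\RR f=-f$. Dot products are bilinear, and $\int f\cdot h=0$ for functions of opposite symmetry. The symbol of $L$ satisfies
\begin{equation}\label{Lsym}
L(k)^T=L(-k)=PL(k)P.
\end{equation}

\subsection{Diagonalization}
For both dimers, $L(k)K$ has trace $2+2\kappa$ and determinant $4\kappa\sin^2k$. As in \cite{FW,F17}, its eigenvalues are
\[
\omega_\pm^2=1+\kappa\pm\varrho,\qquad\varrho=\sqrt{(\kappa+1)^2\cos^2k+(\kappa-1)^2\sin^2k}.
\]
We take $\omega_+>0$ and $\omega_-=2\sqrt\kappa\,\sin(k)/\omega_+$. These functions and the eigenprojections $\Pi_\pm$ are bounded and analytic in a strip about $\R$, and
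\[
\omega_-(k)=c_\kappa(k-\nu k^3)+O(k^5).
\]
Differentiation gives $(\omega_\mp')^2=\kappa\omega_\pm^2\cos^2(k)/\varrho^2\le c_\kappa^2\omega_\pm^2/(2+2\kappa)$ for real $k$. Hence
\begin{equation}\label{group}
|\omega_-'(k)|\le c_\kappa-\delta\sin^2k,\qquad|\omega_+'(k)|\le c_\kappa/\sqrt2 .
\end{equation}
In particular $ck=\omega_+(k)$ has exactly one real root $\Omega$, and it is simple.

For real $k$ the matrices $\Pi_\pm K^{-1}$ are Hermitian, nonnegative and of rank one. We have $\Pi_-(0)K^{-1}=\eb\eb^T$, where $\eb=(\eb_1,\eb_2)$ is the positive multiple of $(1/\kappa_1,1/\kappa_2)$ with $\eb\cdot K\eb=1$. By \eqref{hyp},
\[
\beta:=\beta_1\eb_1^3+\beta_2\eb_2^3\ne0.
\]

Our basic operator is the Fourier multiplier with symbol
\begin{equation}\label{Glambda}
G_\lambda(k)=-(z^2+L(k)K)^{-1}L(k)=-\sum_\pm\frac{\omega_\pm^2}{z^2+\omega_\pm^2}\,\Pi_\pm K^{-1},\qquad z=\lambda-ick.
\end{equation}
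We write the residue of $G_0$ at $\Omega$ as $\frac12\vb\bar\vb^T$. By \eqref{Lsym} we may choose $\vb$, smoothly in $c$, so that $P\vb=\bar\vb$. The \emph{linear ripples} are the real functions $C$ and $S$ given by
\[
C(x)+iS(x)=\vb e^{i\Omega x}.
\]
They solve $c^2f''+LKf=0$. The first is symmetric and the second is antisymmetric.

\subsection{The Green's function}
Let $L^2_\alpha$ be the space with norm
\[
\norm f=\ep^{1/2}\norm{e^{\alpha x}f}_{L^2},
\]
and let $H^n_\alpha$ be the corresponding Sobolev spaces. Multipliers act on these spaces through their values on the line $\im k=\alpha$. Let $A_0$ be the generator of \eqref{lattice} with $N=0$. We set
\[
\lambda=c_\kappa\nu\ep^3\Lambda,\qquad g_\Lambda(\eta)=\frac{i\eta}{i\eta(1+\eta^2)-\Lambda}.
\]
The next two propositions are proved in Appendix \ref{app operators}.

\begin{proposition}\label{resolvent}
There are $q\in(0,1/8]$ and $\delta_0\in(0,q/2)$ such that the following hold for $\alpha=q\ep$, uniformly for $\lambda$ in $\D=\{\re\Lambda\ge-\delta_0,\ |\im\lambda|\le\pi c/2\}$.
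\begin{enumerate}
\item On $\im k=\alpha$, the four numbers $z\pm i\omega_-$, $z\pm i\omega_+$ have real part $\gtrsim\ep^3$. Also
\[
\norm{e^{tA_0}Y}_{\alpha',s+t}\lesssim e^{-\delta\ep^3t}\norm Y_{\alpha',s}\qquad(t\ge0,\ \alpha'\in\{\alpha,2\alpha\}).
\]
\item On $L^2_\alpha$ we have $\norm{G_\lambda}\lesssim\ep^{-2}$ and $\norm{\partial_xG_\lambda}\lesssim\ep^{-1}$.
\item $\sup_{\im\eta=q}|2\nu\ep^2G_\lambda(\ep\eta)-g_\Lambda(\eta)\eb\eb^T|=o(1)$.
\end{enumerate}
\end{proposition}

\begin{proposition}\label{green}
On $L^2_\alpha$, the operator $G_0$ is convolution with
\[
H(x)+\ind_{x<0}\im(\vb\bar\vb^Te^{i\Omega x}).
\]
Here $H$ is real, $PH(-x)P=H(x)$, and
\[
\Big|H(x)-\frac{e^{-\ep|x|}}{4\nu\ep}\eb\eb^T\Big|\lesssim e^{-3\ep|x|/4}.
\]
For real $|k|\ge\Omega/2$ we have $|\widehat H(k)|+|k\widehat H'(k)|\lesssim1/|k|$.
\end{proposition}

Thus $G_0$ produces a ripple only behind its source. For sources that do not decay we use the following notion. A \emph{response} to a bounded real function $n$ is a function
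\begin{equation}\label{response}
f=H*n+\re(\vb y),\qquad\text{where}\quad y'=i\Omega y+i\bar\vb\cdot n .
\end{equation}
Responses add, $\RR f$ is a response to $\RR n$, and two responses to the same $n$ differ by a combination of $C$ and $S$. If $n\in L^2_\alpha$, then $G_0n$ is a response to $n$. Splitting a general $n$ at $x=0$ and reflecting one half, we see that every response solves $c^2f''+L(Kf+n)=0$.

Put $\norm f_\X=\sup_x e^{\ep|x|/2}|f(x)|$, and let $\X$ be the space of real symmetric functions with this norm finite. Proposition \ref{green} gives
\begin{equation}\label{jump}
G_0f-\RR G_0f=\Gamma(f)S,\qquad\Gamma(f):=\int_\R C\cdot f,\qquad f\in\X.
\end{equation}
Fix an even, nonnegative, nonzero $\zeta_0\in C^\infty_c(\R)$ and let
\[
\chi=-\frac{(\zeta_0C)''}{\Omega^2\int\zeta_0|C|^2}.
\]
Then $\chi$ is symmetric, $\Gamma(\chi)=1$ and $\int\chi=0$. The last property cancels the factor $1/\ep$ in $H$, so for each $n\ge0$,
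\begin{equation}\label{Gchi}
|G_0\chi^{(n)}(x)|\lesssim_n\min(1,e^{-\ep x/2}).
\end{equation}
Define
\[
\G f=G_0\big(f-\Gamma(f)\chi\big),\qquad\G_0=(2\nu)^{-1}(\ep^2-\partial_x^2)^{-1}\eb\eb^T.
\]
By \eqref{jump}, $\G f$ is symmetric. For $x\ge0$ and any $f$, Proposition \ref{green} gives
\begin{equation}\label{half}
|(G_0-\G_0)f(x)|\lesssim\ep^{-1}e^{-\ep x/2}\norm f_\X.
\end{equation}
Consequently, as operators on $\X$,
\begin{equation}\label{calG}
\norm\Gamma\lesssim\ep^{-1},\qquad\norm{\G-\G_0}\lesssim\ep^{-1},\qquad\norm\G\lesssim\ep^{-2}.
\end{equation}

\subsection{The long wave limit}
Let $\sigma(X)=\frac32\sech^2(X/2)$, so that $\sigma''=\sigma-\sigma^2$. The KdV approximation to the core is
\[
R_0(x)=\frac{2\nu}\beta\ep^2\sigma(\ep x)\eb.
\]
We set $Q_0=\diag(2\beta_jR_{0,j})$ and note that $\eb\cdot Q_0\eb=4\nu\ep^2\sigma(\ep x)$. The following proposition, proved in Appendix \ref{app core}, defines the core $R$ and the radiated amplitude $\gamma$. A subscript $c$ denotes a derivative in the speed.

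\begin{proposition}\label{core}
There is a unique $R\in\X$ with $\norm{R-R_0}_\X\le\delta\ep^2$ and $R=\G N(R)$. Put $\gamma=\Gamma(N(R))$, $Q_R=N'(R)$ and $f_R=F(R)-\gamma\chi$, so that
\begin{equation}\label{Req}
c^2R''+Lf_R=0.
\end{equation}
\begin{enumerate}
\item $\norm{R-R_0}_\X\lesssim\ep^3$, $\norm{R'-R_0'}_\X+\norm{R''}_\X\lesssim\ep^4$, and $|\gamma|\lesssim\ep^5$. For a fixed classical dimer, $\gamma=O(\ep^n)$ for every $n$.
\item $I-\G Q_R$ has a uniformly bounded inverse on $\X$.
\item $R$ and $\gamma$ are $C^1$ in $c$, and $\norm{R_c}_\X\lesssim1$. For fixed $\ep$, they are continuous with respect to $N$ in the $C^1[-1,1]$ norm.
\item Equation \eqref{tw} has a solution in the ball above if and only if $\gamma=0$.
\end{enumerate}
\end{proposition}

\section{Periodic Solutions}

Small periodic waves were constructed for classical dimers in \cite{FW,F17}. We need a version that is uniform under \eqref{hyp}. The short proof is in Appendix \ref{app core}.

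\begin{proposition}\label{periodic}
Let $s,b\in\R$ and $a=\sqrt{s^2+b^2}\le\ep^3$. There is a periodic function $\varphi$ that is a response to $N(\varphi)$, and hence solves \eqref{tw}, such that
\begin{equation}\label{phi est}
|\varphi^{(n)}|\lesssim a,\qquad|(\varphi-sC-bS)^{(n)}(x)|\lesssim a^2(\ep^{-2}+|x|),\qquad n=0,1,2.
\end{equation}
It is nonconstant if $a\neq0$. It depends continuously on $(s,b)$, locally uniformly in $x$.
\end{proposition}

\section{The Nanopteron Equations}

\subsection{Beale's ansatz}
With $\varphi$ as in Proposition \ref{periodic}, we look for a symmetric profile
\begin{equation}\label{ansatz}
r=R+\Phi+w,\qquad\Phi=\ind_{x>0}\,\varphi+\ind_{x<0}\,\RR\varphi,\qquad w\in\X.
\end{equation}
The remainder $w$ absorbs the jump of $\Phi$ at the origin.

For any $r\in\Phi+\X$, the function $\varphi+G_0[N(r)-N(\varphi)]$ is a response to $N(r)$, and so is its reflection. The function minus its reflection is antisymmetric, so it equals $\mu(r)S$ for some real number $\mu(r)$. By \eqref{jump},
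\[
\T(r):=\varphi+G_0[N(r)-N(\varphi)-\mu(r)\chi]
\]
is symmetric, and
\begin{equation}\label{Tdiff}
\T(r)=\T(\Phi)+\G[N(r)-N(\Phi)],\qquad\mu(r)=\mu(\Phi)+\Gamma\big(N(r)-N(\Phi)\big).
\end{equation}
The nanopteron equations are $r=\T(r)$ and $\mu(r)=0$. Together they imply
\begin{equation}\label{exact}
r-\varphi=G_0[N(r)-N(\varphi)],
\end{equation}
so that $r$ is a smooth solution of \eqref{tw}.

\begin{lemma}\label{glue}
For $a\le\ep^3$, the equation $r=\T(r)$ has a unique solution \eqref{ansatz} with $\norm w_\X\le\delta\ep^2$. It satisfies
\begin{equation}\label{mu}
\norm w_\X\lesssim a,\qquad\mu(r)=2b+\gamma+O(\ep a).
\end{equation}
Both $\mu(r)$ and $r\in C^1_{\rm loc}$ depend continuously on $(s,b)$.
\end{lemma}

\begin{proof}
The function $N(\Phi)-N(\varphi)$ is $O(a^2)$ and supported in $x\le0$. Its image under $G_0$ is therefore $O(a^2\ep^{-2}e^{-\ep x/2})$ for $x\ge-1$. Evaluating the definition of $\mu(\Phi)$ on $[-1,1]$ with \eqref{phi est} gives $\mu(\Phi)=2b+O(\ep a)$. By \eqref{Gchi}, $\norm{\T(\Phi)-\Phi}_\X\lesssim a$.

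By \eqref{Tdiff}, the equation for $w$ is
\[
(I-\G Q_R)w=\T(\Phi)-\Phi+\G\big[N(R+\Phi+w)-N(\Phi)-N(R)-Q_Rw\big].
\]
The bracket is $O(\ep^2a)$ in $\X$ at $w=0$, and its Lipschitz constant is $O(a+\norm w_\X)$. Proposition \ref{core}(ii) and \eqref{calG} give a contraction, whose fixed point has $\norm w_\X\lesssim a$. Then $\norm{N(r)-N(\Phi)-N(R)}_\X\lesssim\ep^2a$, and \eqref{Tdiff} gives \eqref{mu}.

The solutions satisfy $c^2r''+L(F(r)-\mu\chi)=0$, so they are bounded in $C^2$. Along a convergent sequence of parameters, any subsequential limit in $C^1_{\rm loc}$ solves the limiting equation by dominated convergence. Uniqueness gives continuity.
\end{proof}

\subsection{The solvability condition}
By \eqref{mu}, a solution of $\mu=0$ has $a\ge\frac12|\gamma|(1-O(\ep))$. We study the waves whose ripple is comparable to this minimum.

\begin{theorem}\label{existence}
Let $\gamma\ne0$ and write $s=-\gamma\tau/2$. Let $\NN$ be the set of zeros of $\mu$ in the rectangle $|\tau|\le\tau_0$, $|b+\gamma/2|\le|\gamma|/4$. Each point of $\NN$ gives a solution \eqref{ansatz} of \eqref{tw} with nonconstant ripple and
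\[
b=-\tfrac12\gamma(1+O(\ep)),\qquad\norm w_\X\lesssim|\gamma|.
\]
The set $\NN$ has a connected subset on which $\tau$ takes every value in $[-\tau_0,\tau_0]$.
\end{theorem}

\begin{proof}
On the rectangle, $a\lesssim|\gamma|\lesssim\ep^5$. So \eqref{mu} gives the estimates and shows that $\mu$ has opposite signs on the sides $b=-\gamma/2\pm|\gamma|/4$. The zero set of a continuous function with this property contains a continuum joining the other two sides.
\end{proof}

From now on, ``nanopteron'' means one of these waves. We keep the name when $\rho>0$, although in that case we only claim that the ripple is $O(\ep^5)$.

\section{The Eigenvalue Problem}

Fix a nanopteron $r$. Put $Q=N'(r)$, $u=r-\varphi$ and $u_1=u-R$. Also put
\[
f=F(r)-F(\varphi),\qquad f_1=f-f_R=Ku_1+[N(r)-N(\varphi)-N(R)]+\gamma\chi.
\]
Theorem \ref{existence} gives $|u_1|\lesssim|\gamma|\min(1,e^{-\ep x/2})$. The bracket is $O(\ep^2|u_1|+|\varphi||R|)$, and $c^2u_1''=-Lf_1$. By interpolation,
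\begin{equation}\label{u1}
\norm{u_1}+\norm{u_1'}+\norm{f_1}+\norm{Q-Q_R}_{L^\infty}\lesssim|\gamma|.
\end{equation}
In particular $\norm{u'-R_0'}\lesssim\ep^4$ and $\norm{Q-Q_0}_{L^\infty}\lesssim\ep^3$.

\subsection{Floquet multipliers}
Let $(\J n)_j=(0,(n_j-n_{j-1})/m_j)$. The linearization of \eqref{lattice} at the nanopteron is
\[
\dot Y=A(t)Y:=A_0Y+\J QY^r,
\]
where profiles such as $Q$ are evaluated at $x=j-ct$. With $t_c=2/c$, the monodromy operator is $\M Y(0)=(Y_{j+2}(t_c))_j$. We regard it as an operator for the norm $\norm\cdot_{\alpha,0}$. The wave is linearly stable if the spectral radius of $\M$ is less than one.

\begin{lemma}\label{floquet}
Let $\lambda\in\D$. If $I-G_\lambda Q$ is invertible on $L^2_\alpha$, then $e^{\lambda t_c}$ is in the resolvent set of $\M$. If $I-G_\lambda Q$ has a kernel, then $e^{\lambda t_c}$ is an eigenvalue of $\M$.
\end{lemma}

\begin{proof}
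Consider the problem
\begin{equation}\label{bvp}
\dot Y-A(t)Y=W\quad\text{on }[0,t_c],\qquad Y_{j+2}(t_c)=e^{\lambda t_c}Y_j(0),
\end{equation}
with $W$ square integrable in the weighted norm. The intervals $[j-2,j]$ with $j$ of one parity tile $\R$. So we may write $Y_j(t)=e^{\lambda t}y_j(j-ct)$, where $y_j$ depends only on the parity of $j$. The boundary condition says that the pieces join to give $y\in H^1_\alpha$. The equation becomes
\[
(\lambda-c\partial_x-A_0)y-\J Qy^r=\widetilde W,
\]
where $\widetilde W\in L^2_\alpha$ is arbitrary.

The symbol of $\lambda-c\partial_x-A_0$ has determinant $(z^2+\omega_-^2)(z^2+\omega_+^2)$. By Proposition \ref{resolvent}(i), this operator is an isomorphism from $H^1_\alpha$ to $L^2_\alpha$. After we invert it, the equation for $y^r$ has left side $(I-G_\lambda Q)y^r$, and $y^r$ determines $y^p$.

A kernel therefore gives an eigenvector of $\M$. If instead $I-G_\lambda Q$ is invertible, then \eqref{bvp} is uniquely solvable for all $W$. By variation of constants, $e^{\lambda t_c}-\M$ is then bijective.
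\end{proof}

\subsection{Reduction to two eigenvalues}
We use one external spectral result. Let $\mathcal H=1-\partial_X^2-2\sigma$. Pego and Weinstein \cite[\S2]{PW} proved that for $0<q<1/\sqrt3$, the only eigenvalue of $\partial_X\mathcal H$ on $L^2(e^{2qX}dX)$ in $\re\Lambda\ge0$ is $\Lambda=0$.

The operator $2g_\Lambda\sigma$ is Hilbert--Schmidt on this space and analytic in $\Lambda$. By dominated convergence, its norm tends to zero as $|\Lambda|\to\infty$ in $\re\Lambda\ge-\delta_0$. An element of the kernel of $I-2g_\Lambda\sigma$ is an eigenfunction of $\partial_X\mathcal H$ with eigenvalue $\Lambda$. By the analytic Fredholm theorem, we may decrease $\delta_0$ so that $I-2g_\Lambda\sigma$ is invertible for all $\Lambda\ne0$ with $\re\Lambda\ge-\delta_0$.

In the variable $X=\ep x$, Proposition \ref{resolvent}(iii) gives
\[
G_\lambda Q=g_\Lambda\,\eb\eb^T\frac{Q_0}{2\nu\ep^2}+o(1)
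\]
in operator norm. The leading operator maps into scalar multiples of $\eb$ and acts there as $2g_\Lambda\sigma$. Therefore
\begin{equation}\label{outside}
I-G_\lambda Q\ \text{ is invertible for $\lambda\in\D$ with }|\Lambda|\ge\delta_0 .
\end{equation}
We may decrease $\delta_0$ further, provided that $\ep_\star$ is chosen afterwards.

For small $\Lambda$ we use the symmetric bilinear form
\[
B(f,h)=\int_\R\RR f\cdot h,\qquad|B(f,h)|\le\ep^{-1}\norm f\,\norm h .
\]
A multiplier whose symbol $m$ satisfies $m^T=PmP$ is $B$-symmetric. This applies to $\partial_x$ (with no change of sign), to $G_\lambda$, and to $L^{-1}$, which exists on $L^2_\alpha$ because $\sin k\neq0$ on $\im k=\alpha$. Multiplication by $Q$ is $B$-symmetric too. Hence so is
\[
\PP(\lambda):=G_\lambda^{-1}-Q=-F'(r)-(\lambda-c\partial_x)^2L^{-1}.
\]

Let $\psi(x)=\ep^2\sigma'(\ep x)K\eb$, which is antisymmetric. Consider the bordered system
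\begin{equation}\label{bordered}
(I-G_\lambda Q)y-d\,G_\lambda\psi=G_\lambda h,\qquad B(\psi,y)=0,
\end{equation}
for $(y,d)\in L^2_\alpha\times\mathbb C$. Divide the constraint by $\ep$. In the variable $X$ the bordered operator then converges in norm to an operator of index zero. At $\Lambda=0$, a kernel element of the limit has $y=y_0\eb$ with $\mathcal Hy_0=d\sigma'/(2\nu)$ and $\int\sigma'y_0=0$. Pairing with $\sigma'$ gives $d=0$, and then $y_0=0$ because $\sigma'$ spans $\ker\mathcal H$.

After decreasing $\delta_0$, the bordered operator thus has a uniformly bounded inverse for $|\Lambda|\le\delta_0$. Write $y=\E_\lambda h$ for the solution of \eqref{bordered}. The operator $\E_\lambda$ is analytic in $\lambda$, and
\begin{equation}\label{E}
\norm{\E_\lambda h}\lesssim\norm{G_\lambda h}.
\end{equation}
It is $B$-symmetric, since $B(\tilde h,\E_\lambda h)=B(\PP(\lambda)\E_\lambda\tilde h,\E_\lambda h)$.

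Let $(y(\lambda),d(\lambda))$ solve $\PP(\lambda)y=d\psi$ with $B(\psi,y)=B(\psi,u')$. The last number is nonzero because $u'$ is close to $R_0'$. Define
\[
D(\lambda)=d(\lambda)B(\psi,u').
\]
This function is analytic, is real for real $\lambda$, and vanishes exactly where $I-G_\lambda Q$ fails to be invertible. At its zeros, $y(\lambda)$ is in the kernel. If $\tilde y\in H^2_\alpha$ is any function with $B(\psi,\tilde y)=B(\psi,u')$, then $y(\lambda)=\tilde y-\E_\lambda h$, where $h=\PP(\lambda)\tilde y$. Since $D=B(\tilde y,\PP y)=B(h,y)$, we obtain the stationary formula
\begin{equation}\label{stationary}
D(\lambda)=B(\tilde y,h)-B(h,\E_\lambda h).
\end{equation}

\begin{lemma}\label{Dlimit}
Uniformly for $|\Lambda|\le\delta_0$,
\[
D(\lambda)=8\nu^3\beta^{-2}\ep^7\big(D_0(\Lambda)+o(1)\big).
\]
Here $D_0$ is analytic, is independent of $\ep$, vanishes only at $\Lambda=0$, and satisfies
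\[
D_0(\Lambda)=\tfrac92(\Lambda^2+\Lambda^3)+O(\Lambda^4).
\]
\end{lemma}

\begin{proof}
Let $D_0$ be the function obtained by the same construction from the scalar pencil $\mathcal H-\Lambda\partial_X^{-1}$, with $\sigma'$ in place of both $\psi$ and $u'$. Here $\partial_X^{-1}=-\int_X^\infty$. Convergence of the bordered operators gives the first formula. Indeed, $d$ acquires the factor $2\nu\cdot2\nu\ep^3/\beta$, and $B(\psi,u')$ acquires the factor $2\nu\ep^4/\beta$.

Let $y_1=-\sigma-X\sigma'/2$. Then $\mathcal Hy_1=\sigma$. Since $\int\sigma=\int\sigma^2=6$, we have $\int\sigma y_1=-9/2$ and $\int y_1=-3$. The trial function $\sigma'+\Lambda y_1$ has residual $-\Lambda^2\partial_X^{-1}y_1$. The scalar version of \eqref{stationary} gives
\[
D_0(\Lambda)=-\Lambda^2\int\sigma y_1+\frac{\Lambda^3}2\Big(\int y_1\Big)^2+O(\Lambda^4).\qedhere
\]
\end{proof}

The double zero of $D_0$ splits by an amount that the error $o(1)$ cannot resolve. The following proposition resolves it. We prove it in Appendix \ref{app nano}.

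\begin{proposition}\label{coefficients}
For every nanopteron,
\[
D(0)=-\Omega^2\gamma s+O(\ep\gamma^2),\qquad D'(0)=\Omega\gamma\gamma_c\,(1+O(\ep))+O(\gamma^2/\ep).
\]
\end{proposition}

\section{Stability of Solutions}

\subsection{Linear stability}
Define the corrected phase $\hat\tau$ by $D(0)=\frac12\Omega^2\gamma^2\hat\tau$. Proposition \ref{coefficients} gives $\hat\tau=\tau+O(\ep)$. Moreover $\hat\tau$ is continuous on $\NN$. Indeed, by Lemma \ref{glue} the operator $Q$ is strongly continuous in $(\tau,b)$, and hence so is the uniformly bounded inverse of the bordered operator.

\begin{theorem}\label{criterion}
For every nanopteron, the spectrum of $\M$ outside a disc of radius $e^{-\delta\ep^3}$ consists of two eigenvalues $\exp(c_\kappa\nu\ep^3t_c\Lambda_{1,2})$, which may coincide. The numbers $\Lambda_1,\Lambda_2$ are $o(1)$ and are real or complex conjugate. With $\varkappa=\beta^2\Omega^2\gamma^2/(72\nu^3\ep^7)$,
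\begin{align}
\Lambda_1\Lambda_2&=\varkappa\,(1+o(1))\hat\tau,\label{product}\\
\Lambda_1+\Lambda_2&=\varkappa\,\big[(1+o(1))\hat\tau-(1+o(1))\Theta+O(\ep^2)\big].\label{sum}
\end{align}
Consequently there is a constant $c_1$ such that, for each $\theta\in(0,1)$ and all sufficiently small $\ep$, the nanopteron is
\begin{enumerate}
\item linearly stable if $c_1\ep\le\tau\le(1-\theta)\Theta-c_1\ep$;
\item linearly unstable if $\tau\le-c_1\ep$ or $\tau\ge(1+\theta)\max(\Theta,0)+c_1\ep$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{Dlimit} and Rouch\'e's theorem,
\[
D=36\nu^3\beta^{-2}\ep^7\,U(\Lambda)(\Lambda-\Lambda_1)(\Lambda-\Lambda_2)
\]
on $|\Lambda|\le\delta_0$. Here $\Lambda_{1,2}=o(1)$ and $U$ has no zeros. By Cauchy's formula, $U(0)=1+o(1)$ and $U'(0)=1+o(1)$. Every complex number of modulus at least $e^{-\delta\ep^3}$ equals $e^{\lambda t_c}$ for some $\lambda\in\D$. So \eqref{outside} and Lemma \ref{floquet} identify the spectrum.

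Since $dc/d\ep=2c_\kappa\nu\ep$, Proposition \ref{coefficients} gives
\[
\frac{dD}{d\Lambda}\Big|_{\Lambda=0}=\tfrac12\Omega^2\gamma^2\big[(1+O(\ep))\Theta+O(\ep^2)\big].
\]
Comparing values and first derivatives at zero, we find
\[
U(0)\Lambda_1\Lambda_2=\varkappa\hat\tau,\qquad U'(0)\Lambda_1\Lambda_2-U(0)(\Lambda_1+\Lambda_2)=\varkappa\big[(1+O(\ep))\Theta+O(\ep^2)\big].
\]
This proves \eqref{product} and \eqref{sum}. Both roots have negative real part when the product is positive and the sum is negative. One has positive real part when the product is negative or the sum is positive.
\end{proof}

\begin{remark}
For analytic forces, the poles of $\sigma$ suggest that $\gamma$ behaves like a power of $\ep$ times $e^{-\pi\Omega/\ep}$. If this law can be differentiated, then $\Theta\to\pi$, and the stable window has width of order one. We neither prove nor use such a law.
\end{remark}

\subsection{Nonlinear stability}
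Now let $Y(t)$ be the difference between a solution of \eqref{lattice} and a nanopteron. The next two theorems are proved in Appendix \ref{app nonlinear}.

\begin{theorem}\label{scattering}
Suppose that $N_1=N_2=0$ on $[-\rho,\rho]$. Consider a linearly stable nanopteron with $\norm\varphi_{L^\infty}<\rho$. There are $\delta_*,C_*>0$ such that, if $\norm{Y(0)}_{\ell^2}\le\delta_*$, then the solution exists for all $t\ge0$ and
\[
\sup_{t\ge0}\norm{Y(t)}_{\ell^2}\le C_*\norm{Y(0)}_{\ell^2}.
\]
Moreover there is $Y_+\in\ell^2$ such that
\[
\lim_{t\to\infty}\norm{Y(t)-e^{tA_0}Y_+}_{\ell^2}=0,\qquad\lim_{t\to\infty}\norm{Y(t)}_{\ell^\infty}=0 .
\]
\end{theorem}

\begin{theorem}\label{conditional}
Let the springs satisfy only \eqref{hyp}.
\begin{enumerate}
\item There is $\delta_1>0$, independent of $\ep$, with the following property. For each linearly stable nanopteron there are $\delta_*,b_*,C_*>0$ such that, if $\norm{Y(0)}_{\alpha,0}\le\delta_*$ and $\norm{Y^r(t)}_{\ell^\infty}\le\delta_1\ep^3$ on an interval $[0,T)$, then
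\[
\norm{Y(t)}_{\alpha,t}\le C_*e^{-b_*t}\norm{Y(0)}_{\alpha,0},\qquad0\le t<T.
\]
\item A linearly unstable nanopteron is Lyapunov unstable in the norm $\norm Y_{\ell^2}+\norm Y_{\alpha,t}$.
\end{enumerate}
\end{theorem}

For a classical dimer, the threshold in (i) exceeds the size of the ripple by more than any power of $1/\ep$.

\subsection{Existence of stable nanopterons}
Call a classical dimer \emph{exceptional} if $\gamma(\ep)=0$ for all small $\ep$. By Proposition \ref{core}(iv), it then has a true solitary wave at every speed just above $c_\kappa$.

\begin{theorem}\label{stable exist}
\leavevmode
\begin{enumerate}
\item A nonexceptional classical dimer has linearly stable nanopterons on an open set of speeds that accumulates at $c_\kappa$.
\item For all sufficiently small $\rho>0$, its Hookean modification \eqref{hooke} has nanopterons satisfying the hypotheses of Theorem \ref{scattering}, on a nonempty open set of speeds.
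\item Fix the type of dimer and $\kappa,\beta_1,\beta_2$, and write $N_j=\beta_jr^2+r^3\overline N_j$. The functions $\overline N_j$ that give exceptional dimers form a meager set in the $C^\infty$ topology.
\item For every classical dimer and every $r_0>0$, one can change the forces smoothly, and only on $|r|\le r_0$, so that the new dimer has nanopterons satisfying the hypotheses of Theorem \ref{scattering}.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose that
\begin{equation}\label{good}
\gamma(\ep)\ne0\quad\text{and}\quad\Theta(\ep)>\ep^{3/2}.
\end{equation}
This condition is open in $\ep$. On the connected set in Theorem \ref{existence}, the continuous function $\hat\tau$ takes both signs. So some nanopteron has $0<\hat\tau<\Theta/2$, and it is linearly stable by \eqref{product} and \eqref{sum}.

On an interval where $\gamma\ne0$ and \eqref{good} fails, we have $(\log|\gamma|)'\le\Omega\ep^{-1/2}$. This bound is integrable at zero. Hence, for points of such an interval,
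\begin{equation}\label{slow}
|\gamma(\ep'')|\lesssim|\gamma(\ep')|\qquad\text{whenever }\ep'<\ep''.
\end{equation}

(i) There are arbitrarily small $\ep_1$ with $\gamma(\ep_1)\ne0$. Let $(\ep_0,\ep_1]$ be the maximal interval on which $\gamma\neq0$. Then $\gamma\to0$ at $\ep_0$, also when $\ep_0=0$. This contradicts \eqref{slow} unless \eqref{good} holds somewhere in the interval.

(ii) Fix a small $\ep_1$ with $\gamma(\ep_1)\ne0$, and let $\gamma^\rho$ be the amplitude for the modified dimer. Since $N^\rho\to N$ in $C^1$, we have $\gamma^\rho(\ep_1)\to\gamma(\ep_1)$ as $\rho\to0$. On the other hand, $|\gamma^\rho(\rho^{1/3})|\lesssim\rho^{5/3}$. For small $\rho$ there is thus a subinterval of $[\rho^{1/3},\ep_1]$ on which $|\gamma^\rho|$ passes from $\rho^{3/2}$ to $\rho^{4/3}$ and stays between these values. By \eqref{slow}, condition \eqref{good} holds on an open part of it. There $\norm\varphi_{L^\infty}\lesssim\rho^{4/3}$, which is less than $\rho$ for small $\rho$.

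(iii) Take integers $M$ and $n$, with $1/n$ below the threshold $\ep_\star$ that belongs to $2M$. Consider the forces that satisfy \eqref{hyp} with this $M$ and have $\gamma=0$ on $(0,1/n)$. This set is closed by Proposition \ref{core}(iii). It has empty interior by Lemma \ref{generic} below. Countably many such sets cover the exceptional forces.

(iv) Take $\ep_1^2\ll r_0$. By Lemma \ref{generic}, a small change of the forces within $|r|\le r_0$ ensures that $\gamma(\ep_1)\ne0$. The proof of (ii) used nothing more.
\end{proof}

\begin{lemma}\label{generic}
For a classical dimer and each small $\ep$, there is a smooth perturbation $\widetilde N$, supported in a compact subset of $0<|r|\lesssim\ep^2$, in whose direction the derivative of $\gamma(\ep)$ is nonzero. For the mass dimer, $\widetilde N_1=\widetilde N_2$.
\end{lemma}

\begin{proof}
With $n=\widetilde N(R)$, the derivative is
\begin{equation}\label{dgamma}
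\Gamma(n)+\Gamma\big(Q_R(I-\G Q_R)^{-1}\G n\big).
\end{equation}
Let $x_0=1/\ep$, and let $g\in C_c^\infty(-1,1)$ be real with $\int g=0$. Put
\[
\widetilde N_j(r)=g\big((r-R_j(x_0))/R_j'(x_0)\big).
\]
For the spring dimer, choose $j$ with $|\vb_j|\gtrsim1$ and leave the other spring unchanged. For the mass dimer, use the formula with $j=1$ for both springs.

By Proposition \ref{core}(i) and the monotonicity of $\sigma$, the restriction of $n$ to $x\ge0$ is supported in $|x-x_0|\lesssim1$, and $n_j=g(x-x_0)+O(\ep)$ there. For the mass dimer, Taylor expansion in the first component of \eqref{Req} gives
\[
R_2(x)=R_1(x-l)+O(\ep^4),\qquad l=\frac{\kappa-1}{\kappa+1},
\]
so $n_2=g(x-x_0-l)+O(\ep)$. In both cases the integral of $n$ over each half-line is $O(\ep)$. Proposition \ref{green} and \eqref{Gchi} give $\norm{\G n}_\X\lesssim1$. The second term in \eqref{dgamma} is therefore $O(\ep)$, and the first is
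\[
2\re\Big(Z e^{-i\Omega x_0}\int g(x)e^{-i\Omega x}\,dx\Big)+O(\ep).
\]
Here $Z=\bar\vb_j$ for the spring dimer, and $Z=\bar\vb_1+\bar\vb_2e^{-i\Omega l}$ for the mass dimer. We can give the integral any value of modulus one by choosing $g$ from a bounded set in a fixed two-dimensional space. It remains to show that $|Z|\gtrsim1$ for the mass dimer.

There $\vb_2=-\vb_1\exp\big(i\arg(e^{i\Omega}+\kappa e^{-i\Omega})\big)$. So $Z=\bar\vb_1(1-e^{-i\vartheta(\Omega)})$, where
\[
\vartheta(k)=\arg(\kappa+e^{2ik})-\frac{2k}{1+\kappa}.
\]
We have $\vartheta(0)=0$. Also $\vartheta$ is strictly decreasing, because $\re(\xi/(\kappa+\xi))<1/(1+\kappa)$ for $|\xi|=1$, $\xi\neq1$. Since $\Omega\le(1+\kappa)/\sqrt\kappa$, it follows that $-2-\pi/2<\vartheta(\Omega)<0$. This also holds at $c=c_\kappa$, so $|Z|\gtrsim1$.
\end{proof}

\appendix

\section{Operator Estimates}\label{app operators}

\subsection{Proof of Proposition \ref{resolvent}}
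Let $k=\xi+i\alpha$. Since $\omega_\pm$ are real on $\R$, we have $\im\omega_\pm(k)=\alpha\omega_\pm'(\xi)+O(\alpha^3)$. Choose first $q$ and then $\delta_0$ small. By \eqref{group},
\begin{equation}\label{denominators}
\re(z\pm i\omega_-)\gtrsim\ep(\ep^2+\sin^2\xi),\qquad\re(z\pm i\omega_+)\gtrsim\ep,
\end{equation}
and the same holds with $2\alpha$ in place of $\alpha$.

The symbol of $A_0$ is periodic and analytic, has eigenvalues $\pm i\omega_\pm$, and is skew-adjoint in the energy inner product for real $k$. By Rellich's theorem its eigenprojections are analytic, and hence bounded, in a strip. So \eqref{denominators} at $\lambda=0$ gives the bound on $e^{tA_0}$. This proves (i).

The scalar factors in \eqref{Glambda} are
\begin{equation}\label{fractions}
-\frac{\omega^2}{z^2+\omega^2}=-\frac{i\omega}2\Big(\frac1{z+i\omega}-\frac1{z-i\omega}\Big).
\end{equation}
By \eqref{denominators}, the optical factor is $O(1/\ep)$. The acoustic factor is $O(1/(\ep|k|))$ for $|\xi|\le1$, and it is $O(1/\ep)$ away from $\pi\Z$. Near $\pi\Z\setminus\{0\}$ it is $O(1)$, since $|\im\lambda|\le\pi c/2$ keeps the imaginary parts of the denominators away from zero. For large $|\xi|$ both factors are $O(\xi^{-2})$. Hence $|G_\lambda(k)|\lesssim1/(\ep|k|)$, which proves (ii).

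For $|\eta|\ge\eta_1$, both terms in (iii) are $O(1/\eta_1)$. For $|\eta|\le\eta_1$ and $k=\ep\eta$,
\[
z+i\omega_-=c_\kappa\nu\ep^3\big(\Lambda-i\eta(1+\eta^2)+O(\ep^2\eta_1^5)\big),\qquad|\Lambda-i\eta(1+\eta^2)|\gtrsim1 .
\]
So $2\nu\ep^2$ times the first acoustic term in \eqref{fractions} converges uniformly to $g_\Lambda(\eta)$. The second acoustic term is $O(\eta_1)$, because $\re(z-i\omega_-)\gtrsim\ep$ here. The optical factor is $O(1/\ep)$, and $\Pi_-K^{-1}\to\eb\eb^T$. Letting $\ep\to0$ and then $\eta_1\to\infty$ proves (iii). \qed

\subsection{Proof of Proposition \ref{green}}
Near $k=0$, the reciprocal of the acoustic factor of $G_0$ is analytic in $(k^2,\ep^2)$ and equals
\[
c^2k^2/\omega_-^2-1=2\nu(k^2+\ep^2)+O\big((|k|^2+\ep^2)^2\big).
\]
So $G_0$ has two simple poles at $\pm i(\ep+O(\ep^3))$, with residues $\pm(4i\nu\ep)^{-1}(\eb\eb^T+O(\ep))$. By \eqref{group} and compactness, its only other poles in a fixed narrow strip $|\im k|\le q_0$ are $\pm\Omega$. On the edges of the strip, and for large $k$ within it, $G_0=O((1+|k|)^{-2})$ uniformly in $\ep$.

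Move the Fourier inversion contour to $\im k=q_0$ when $x>0$ and to $\im k=-q_0$ when $x<0$. The real poles are crossed only when $x<0$, and they contribute $\im(\vb\bar\vb^Te^{i\Omega x})$. The imaginary pole contributes $(4\nu\ep)^{-1}e^{-\ep|x|}\eb\eb^T+O(e^{-3\ep|x|/4})$. The remaining integral is $O(e^{-q_0|x|})$. Finally,
\[
\widehat H(k)=G_0(k)-\frac{\vb\bar\vb^T}{2(k-\Omega)}+\frac{\bar\vb\vb^T}{2(k+\Omega)}.
\]
This formula, \eqref{Lsym} and Cauchy's estimates give the other claims. \qed

\section{Existence of the Core and of Periodic Solutions}\label{app core}

\subsection{Proof of Proposition \ref{core}}
The operator $\G_0Q_0$ maps into multiples of $\eb$. In the variable $X$ it acts there as $2(1-\partial_X^2)^{-1}\sigma$. This is compact on even functions with the weight $e^{|X|/2}$, and $\mathcal H$ has no even decaying kernel. So $I-\G_0Q_0$ has a uniformly bounded inverse on $\X$. By \eqref{calG}, so does $I-\G Q_0$.

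We have $R_0=\G_0(\beta_jR_{0,j}^2)$. Hence \eqref{hyp} and $\rho\le\ep^3$ give $\norm{\G N(R_0)-R_0}_\X\lesssim\ep^3$. On the ball of radius $\delta\ep^2$ we have $|N'(R)-Q_0|\lesssim\ep^3+\delta\ep^2$. The contraction principle gives existence, uniqueness, the bound on $R-R_0$, part (ii), and continuity in $N$.

By \eqref{Req} and interpolation, all derivatives of $R$ have finite $\X$-norm. By symmetry it suffices to estimate them for $x\ge0$. Differentiate
\[
R=\G_0N(R)+(G_0-\G_0)N(R)-\gamma G_0\chi
\]
$n$ times. Integration by parts gives $|\gamma|\lesssim\ep^{-1}\norm{N(R)^{(n)}}_\X$. With \eqref{Gchi} and \eqref{half}, we obtain
\begin{equation}\label{boot}
\norm{R^{(n)}-\partial_x^n\G_0N(R)}_\X+|\gamma|\lesssim\ep^{-1}\norm{N(R)^{(n)}}_\X.
\end{equation}
On the right, the term $Q_RR^{(n)}$ contributes $O(\ep\norm{R^{(n)}}_\X)$ and can be absorbed. Also $\norm{\partial_x\G_0}\lesssim\ep^{-1}$ and $\norm{\partial_x^2\G_0}\lesssim1$.

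For $n=1$ this gives $\norm{R'}_\X\lesssim\ep^3$. Since $N(R)-(\beta_jR_{0,j}^2)=O(\ep^5)$ in $\X$, it also gives $\norm{R'-R_0'}_\X\lesssim\ep^4$. For $n=2$ it gives $\norm{R''}_\X\lesssim\ep^4$ and $|\gamma|\lesssim\ep^5$. These steps use only \eqref{hyp}. For a fixed classical dimer, the chain rule and induction in \eqref{boot} give $\norm{R^{(n)}}_\X=O(\ep^{n+2})$ and $\gamma=O(\ep^{n+3})$ for all $n$.

To differentiate in $c$, freeze the weights. On the lines $\im k=\ep/4$ and $\im k=3\ep/4$, the symbol $G_0$ is smooth in $c$, and it and its $c$-derivatives are $O(k^{-2})$. So $\G$ is a $C^1$ family of operators on $\X$, and the implicit function theorem applies. Differentiating $c^2L^{-1}R''=-f_R$ in $L^2_\alpha$ gives
\begin{equation}\label{Rc}
(G_0^{-1}-Q_R)R_c=-\tfrac2cf_R-(\gamma\chi)_c .
\end{equation}
Thus $R_c=G_0h$, where $h=Q_RR_c-\frac2cf_R-(\gamma\chi)_c\in\X$. As $R_c$ is symmetric, \eqref{jump} gives $\Gamma(h)=0$, so $R_c=\G h$. Since $\G\chi=0$,
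\[
(I-\G Q_R)R_c=-\G\big[\tfrac2cF(R)+\gamma\chi_c\big].
\]
Hence $\norm{R_c}_\X\lesssim1$.

If $\gamma=0$, then $R$ solves \eqref{tw}. Conversely, a solution $r\in\X$ of \eqref{tw} satisfies $r=G_0N(r)$. Then \eqref{jump} gives $\Gamma(N(r))=0$ and $r=\G N(r)$. Part (iv) follows from uniqueness. \qed

\subsection{Proof of Proposition \ref{periodic}}
For $a>0$ we seek a solution $a\Psi(kx)$, with $\Psi$ continuous, symmetric and $2\pi$-periodic. Let $n_l$ be the Fourier coefficients of $N(a\Psi)/a$. By symmetry, $\bar\vb\cdot n_l$ is real. In view of \eqref{response}, it suffices to solve
\begin{gather*}
\Psi(\theta)=\re(\vb e^{i\theta})+\sum_l\widehat H(lk)n_le^{il\theta}+\re\sum_{l\ne1}\frac{\bar\vb\cdot n_l}{lk-\Omega}\,\vb e^{il\theta},\\
k=\Omega+\bar\vb\cdot n_1 .
\end{gather*}
We have $\widehat H(0)=O(\ep^{-2})$. For $|k-\Omega|\le\Omega/4$, the other multipliers form a sequence that is bounded and Lipschitz in $k$ with values in $\ell^2$, by Proposition \ref{green}. On bounded sets, $N(a\Psi)/a$ and its Lipschitz constant in the supremum norm are $O(a)$.

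By Cauchy--Schwarz and Parseval, the system is therefore a contraction in $(\Psi,k)$, with constant $O(a\ep^{-2})$. Its solution is continuous in $a$ and satisfies
\[
\Psi=\re(\vb e^{i\theta})+O(a\ep^{-2}),\qquad k=\Omega+O(a).
\]
Write $s+ib=ae^{i\theta_0}$ and put $\varphi(x)=a\Psi(kx-\theta_0)$. This gives \eqref{phi est} for $n=0$. The case $n=2$ follows from \eqref{tw}, and the case $n=1$ by interpolation. \qed

\section{The Nanopteron Estimates}\label{app nano}

In this appendix we prove Proposition \ref{coefficients}.

\subsection{The trial function}
The translation mode $r'$ does not decay ahead of the core, but $u'=r'-\varphi'$ does. We use \eqref{stationary} with
\[
\tilde y=u'-\lambda R_c .
\]
This is admissible because $B(\psi,R_c)=0$ by symmetry. Write $\PP(\lambda)\tilde y=h_0+\lambda h_1+\cdots$, and put $Q_\varphi=N'(\varphi)$. Differentiating \eqref{exact} in $x$ gives
\[
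h_0=(Q-Q_\varphi)\varphi'.
\]
We have $\PP'(0)=2c\,\partial_xL^{-1}$ and $c^2L^{-1}u''=-f$, so $\PP'(0)u'=-\frac2cf$. Together with \eqref{Rc}, this gives
\begin{equation}\label{h1}
h_1=-\tfrac2cf_1+(\gamma\chi)_c+(Q-Q_R)R_c .
\end{equation}

\subsection{The quadratic remainder}
Put $E=Q-Q_\varphi-Q_R$. Then $|E|\lesssim|\gamma|$ on $\R$, and $|E|\lesssim\ep^2e^{-\ep x/2}$ for $x>0$. Taking the geometric mean for $x>0$, and using $\alpha\le\ep/8$, we get
\[
\norm E\lesssim\ep|\gamma|^{1/2}\lesssim\ep^3.
\]
Now write
\[
h_0=Q_R\varphi'+E\varphi'=(Q_R\varphi)'-Q_R'\varphi+E\varphi'.
\]
We have $\norm{Q_R}\lesssim\ep^2$ and $\norm{Q_R'}\lesssim\ep^3$ in $L^2_\alpha$. Proposition \ref{resolvent}(ii) and \eqref{E} therefore give
\[
\norm{h_0}\lesssim\ep^2|\gamma|,\qquad\norm{\E_\lambda h_0}\lesssim\ep|\gamma|\qquad(|\Lambda|\le\delta_0).
\]
By the bound on $B$ and Cauchy's estimate,
\begin{equation}\label{rem1}
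|B(h_0,\E_0h_0)|\lesssim\ep^2\gamma^2,\qquad\big|\partial_\lambda B(h_0,\E_\lambda h_0)|_{\lambda=0}\big|\lesssim\gamma^2/\ep .
\end{equation}
By \eqref{u1} and \eqref{h1}, $\norm{h_1-\gamma_c\chi}\lesssim|\gamma|$. By \eqref{Gchi} and \eqref{E}, $\norm{\E_0\chi}\lesssim1$. Since $\E_0$ is $B$-symmetric,
\begin{equation}\label{rem2}
|B(h_1,\E_0h_0)|\le|B(h_1-\gamma_c\chi,\E_0h_0)|+|\gamma_c||B(\E_0\chi,h_0)|\lesssim\gamma^2+\ep|\gamma\gamma_c|.
\end{equation}

\subsection{The value $D(0)$}
We have
\[
B(u',h_0)=B(R',Q_R\varphi')+B(R',E\varphi')+B(u_1',h_0).
\]
The second term is $O(\norm{R'}_{L^1}\gamma^2)=O(\ep^2\gamma^2)$. The third is $O(\ep\gamma^2)$ by \eqref{u1}. Since $R'$ is antisymmetric, the first is
\[
-\int N(R)'\cdot\varphi'=\int N(R)\cdot\varphi''=-\Omega^2\int N(R)\cdot(sC+bS)+O(\ep\gamma^2),
\]
where we used \eqref{phi est} and $\norm{N(R)}_\X\lesssim\ep^4$. The last integral equals $s\gamma$. With \eqref{stationary} and \eqref{rem1}, this proves the formula for $D(0)$.

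\subsection{The derivative $D'(0)$}
By the symmetry of $\PP(0)$,
\[
B(-R_c,h_0)=B(-\PP(0)R_c,u')=B(h_1+\tfrac2cf,u').
\]
So the derivative at zero of the first term in \eqref{stationary} is
\begin{equation}\label{three}
2B(u',h_1)+\tfrac2cB(u',f)=\tfrac2cB(u',f_R-f_1)+2B\big(u',(Q-Q_R)R_c\big)+2B\big(u',(\gamma\chi)_c\big).
\end{equation}

In the first term on the right, write $u'=R'+u_1'$. We have $B(R',f_R)=0$ by symmetry. The terms linear in the ripple cancel exactly, because
\[
B(u_1',f_R)=-c^2B(u_1',L^{-1}R'')=-c^2B(L^{-1}u_1'',R')=B(R',f_1).
\]
What remains is $-\frac2cB(u_1',f_1)$, which is $O(\gamma^2/\ep)$ by \eqref{u1}.

For $h\in\X$, the antisymmetry of $r'$ gives $B(u',h)=-\int\varphi'\cdot h$. So the second term on the right of \eqref{three} is $O(\gamma^2/\ep)$. On the support of $\chi$ we have $\varphi'=\Omega(bC-sS)+O(\ep^3|\gamma|)$. Also $\int C\cdot\chi=1$ and $\int S\cdot\chi=0$. The third term is therefore
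\[
-2\gamma_c\big(\Omega b+O(\ep^3|\gamma|)\big)+O(\gamma^2)=\Omega\gamma\gamma_c(1+O(\ep))+O(\gamma^2),
\]
by Theorem \ref{existence}. The derivative of the second term in \eqref{stationary} is bounded by \eqref{rem1} and \eqref{rem2}. This proves Proposition \ref{coefficients}. \qed

\section{The Nonlinear Estimates}\label{app nonlinear}

The perturbation solves
\begin{equation}\label{Yeq}
\dot Y=A_0Y+\J n=A(t)Y+\J\tilde n,
\end{equation}
where $n=N(r+Y^r)-N(r)$ and $\tilde n=n-QY^r$. For small $Y^r$ we have $|\tilde n_j|\le M|Y^r_j|^2$.

\subsection{Proof of Theorem \ref{scattering}}
Choose $x_*$ and $d_*>0$ so that $|r_j(x)|\le\rho-d_*$ for $|x|\ge x_*-1$ and $j=1,2$. Let $|Y|_t$ denote the $\ell^2$ norm over the moving window $|j-ct|\le x_*$. We first show that
\begin{equation}\label{smoothing}
\int_\R|e^{tA_0}Y|_t^2\,dt\le C_*\norm Y_{\ell^2}^2 .
\end{equation}
For $j$ of a fixed parity, $(e^{tA_0}Y)_j$ is a sum of four terms
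\begin{equation}\label{bloch}
\int_0^\pi e^{i(kj-\omega(k)t)}y(k)\,dk,\qquad\omega\in\{\pm\omega_-,\pm\omega_+\},\qquad\norm y_{L^2}\lesssim\norm Y_{\ell^2}.
\end{equation}
At $t=(j-x)/c$ the phase is $j(k-\omega/c)+\omega x/c$. By \eqref{group} and $c>c_\kappa$, the map $k\mapsto k-\omega(k)/c$ is bi-Lipschitz. After this change of variable, Bessel's inequality bounds the sum over $j$ of the squared moduli by $C_*\norm y_{L^2}^2$, uniformly in $x$. Integration over $|x|\le x_*$ gives \eqref{smoothing}.

The group $e^{tA_0}$ is unitary in the energy norm. By duality, if $W(t)$ is supported in the window, then for any interval $I$,
\begin{equation}\label{dual}
\Big\|\int_Ie^{-tA_0}W(t)\,dt\Big\|_{\ell^2}\le C_*\norm W_{L^2(I;\ell^2)}.
\end{equation}

Equation \eqref{Yeq} is locally well posed in $\ell^2$. Suppose that $\norm{Y(t)}_{\ell^2}\le d\le d_*$ on $[0,T)$. Outside the window the springs of both solutions are then in their linear range. So $Q$, $\J n$ and $\J\tilde n$ are supported in the window.

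Write $Y=Y_1+Y_2$ with $Y_1=e^{tA_0}Y(0)$. Then
\[
\dot Y_2=A(t)Y_2+\J(QY_1^r+\tilde n),\qquad Y_2(0)=0.
\]
On the window, the weighted and unweighted norms are equivalent. Linear stability gives
\[
|Y_2(t)|_t\le C_*\int_0^te^{-b_*(t-s)}\big(|Y_1(s)|_s+d\,|Y(s)|_s\big)\,ds .
\]
Fix $d$ small. Young's inequality and \eqref{smoothing} give
\[
\int_0^T|Y(t)|_t^2\,dt\le C_*\norm{Y(0)}^2_{\ell^2},\qquad\text{and so}\qquad\norm{\J n}_{L^2(0,T;\ell^2)}\le C_*\norm{Y(0)}_{\ell^2}.
\]
By the first form of \eqref{Yeq} and by \eqref{dual}, $\norm{Y(t)}_{\ell^2}\le C_*\norm{Y(0)}_{\ell^2}$ on $[0,T)$. The constants are independent of $T$. If $C_*\delta_*<d$, a continuity argument gives $T=\infty$.

By \eqref{dual} again, $e^{-tA_0}Y(t)$ converges in $\ell^2$ to some $Y_+$. Finally, $\omega_\pm''$ are analytic and not identically zero. For smooth $y$ supported away from their zeros, van der Corput's lemma shows that \eqref{bloch} tends to zero uniformly in $j$. Such $y$ are dense in $L^2$, so $\norm{e^{tA_0}Y_+}_{\ell^\infty}\to0$. \qed

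\subsection{Proof of Theorem \ref{conditional}}
(i) Split $\tilde n=\tilde n_{\rm far}+\tilde n_{\rm near}$ according to whether $j-ct<-x_*$ or not, with $x_*$ to be chosen. Write $Y=Y_1+Y_2$, where
\begin{align*}
\dot Y_1&=A_0Y_1+\J[(Q-Q_R)Y_1^r+\tilde n_{\rm far}],&Y_1(0)&=0,\\
\dot Y_2&=A(t)Y_2+\J[Q_RY_1^r+\tilde n_{\rm near}],&Y_2(0)&=Y(0).
\end{align*}
Let $b_*$ be less than half of both the linear decay rate and the rate in Proposition \ref{resolvent}(i). For $T'<T$ put
\[
[Y]_{\alpha'}=\sup_{0\le t\le T'}e^{b_*t}\norm{Y(t)}_{\alpha',t}.
\]
Gronwall's inequality shows that $[Y]_\alpha$ is finite. By hypothesis,
\[
[\tilde n_{\rm far}]_\alpha+e^{\alpha x_*}[\tilde n_{\rm far}]_{2\alpha}\lesssim\delta_1\ep^3[Y]_\alpha,\qquad[\tilde n_{\rm near}]_\alpha\lesssim e^{\alpha x_*}[Y]_\alpha^2 .
\]
Since $|Q-Q_R|\lesssim\ep^5$, Proposition \ref{resolvent}(i) and Duhamel's formula give
\[
[Y_1]_\alpha+e^{\alpha x_*}[Y_1]_{2\alpha}\lesssim\delta_1[Y]_\alpha.
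\]
Fix $\delta_1$, independent of $\ep$, so that the left side is at most $\frac12[Y]_\alpha$. Because $|Q_R(x)|\lesssim e^{\alpha x}$, we have $[Q_RY_1^r]_\alpha\lesssim[Y_1]_{2\alpha}$. Linear stability applied to $Y_2$ now gives
\[
[Y]_\alpha\le C_*\big(\norm{Y(0)}_{\alpha,0}+e^{-\alpha x_*}[Y]_\alpha+e^{\alpha x_*}[Y]^2_\alpha\big),
\]
with $C_*$ independent of $x_*$ and $T'$. Choose $x_*$ large and then $\delta_*$ small. Continuity in $T'$ finishes the proof.

(ii) Let $\mathcal Z$ be the space with norm $\norm Y_{\ell^2}+\norm Y_{\alpha,0}$. Near zero in $\mathcal Z$, the nonlinear map $Y(0)\mapsto(Y_{j+2}(t_c))_j$ is continuous and equals $\M Y+O(\norm Y_{\mathcal Z}^2)$. By Theorem \ref{criterion}, on the weighted space $\M$ has a nonzero Riesz projection for its spectrum outside the unit circle. Since $\mathcal Z$ is dense there, some orbit starting in $\mathcal Z$ grows exponentially. So $\M$ has spectral radius greater than one on $\mathcal Z$.

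Henry's theorem \cite[Theorem 5.1.5]{He} states that zero is unstable for a map of a Banach space whose linear part has spectral radius greater than one and whose remainder is quadratic. This proves (ii). \qed

\end{document}
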